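\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\dr}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eff}{\mathsf{eff}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Bp}{B_{\parallel}}

\title{\bf Effective models for thin magnetic waveguides:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

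\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Krej\v{c}i\v{r}\'{\i}k and Raymond on the norm resolvent convergence of the magnetic Dirichlet Laplacian in a thin curved tube. One coercivity inequality and one test function cover both dimensions and all field intensities up to the inverse of the width. We also determine the range of intensities in which the originally stated rate of convergence is valid.
\end{abstract}

\section{Introduction}
The subject of this note is the Dirichlet realization of
\begin{equation}\label{Laplace}
(-i\nabla_x+b\A(x))^2\qquad\mbox{on}\qquad L^2(\Omega_\eps),
\end{equation}
where $\Omega_\eps\subset\R^d$, $d=2,3$, is a tube of cross section $\eps\omega$ about an infinite curve, and the intensity $b$ may be as large as $\eps^{-1}$. As $\eps\to0$, the low-energy part of \eqref{Laplace} is described by an operator on the curve. Without a field, the effective potential consists of the curvature term studied by Duclos and Exner \cite{DE} and, for $d=3$, a twisting term \cite{BMT,KS}. Krej\v{c}i\v{r}\'{\i}k and Raymond \cite[Theorems 2.3 and 2.6]{KR} found the effective operators for $b=\eps^{-\delta}$, $\delta\leq1$, with an estimate on the difference of the resolvents. The field survives in the limit only when $\delta=1$.

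The proof in \cite{KR} passes through intermediate operators and treats the dimensions and the regimes separately. Its hardest case is $d=3$, $\delta=1$. There it constructs the ground state of the magnetic Laplacian of each cross section by perturbation theory, and then splits the forms along two different projections. Later approaches also rest on the spectral projection of the transverse operator. The abstract theorem of Krej\v{c}i\v{r}\'{\i}k, Raymond, Royer and Siegl \cite{KRRS} compares an operator with its block diagonal part; to use it in this case, one still has to control the variation of the projection along the curve and to expand the diagonal block. Haag, Lampart and Teufel \cite{HLT} recover the effective operator, and treat much more general smooth geometries, by superadiabatic perturbation theory. For a field of fixed intensity, operator inequalities are used in \cite{KRT} (strips and layers) and $\Gamma$-convergence in \cite{BOV} (closed tubes).

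The proof below needs no magnetic ground state, no intermediate operator and no abstract lemma on resolvents. It has two steps. First, the parallelogram law and the diamagnetic inequality show that the energy controls $\eps^{-1}$ times the component orthogonal to the \emph{non-magnetic} transverse ground state. Second, an explicit two-term function solves the resolvent equation up to an error that this control makes $O(\eps)$. Testing the equation with the difference between the explicit function and the true solution then gives the theorem.

Combining a corrector with an energy inequality is a classical device in homogenization; see \cite{ZP}, and \cite{CKS} for operator estimates for degenerating forms. Splitting along the transverse ground state is standard for thin domains \cite{FS,KS}. Our corrector is the function $R_\omega$ that \cite{KR} uses to build a transverse quasimode. What we contribute is the way these ingredients are combined.

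Section~\ref{main} fixes the setting and states the results. The main theorem is proved in Section~\ref{proofs}. Section~\ref{weak} concerns $\delta<0$, where the rate printed in \cite{KR} needs a correction. The eigenvalue expansions and the Hardy inequality of \cite{KR} are not discussed.

\section{Main results}\label{main}
We write $D=-i\dr$ and $\Omega=\R\times\omega\ni(s,\tau)$. Inner products are linear in the first argument. Those of $L^2(\omega)$ carry the index $\omega$; unmarked ones refer to $L^2(\Omega)$ or $L^2(\R)$.

\subsection{Magnetic field}
The field $\B=\operatorname{curl}\A$ is smooth and compactly supported in $\R^d$. The reference curve $\gamma$ is smooth, has unit speed, and its curvature $\kappa$ has compact support. In the tubular coordinates $x=\Phi(s,t)$ below, which are assumed injective on $\R\times\eps\omega$, we denote by $\cB_{jk}$ the components of the pulled-back magnetic $2$-form. The index $1$ refers to $s$. For bounded $t$, these components vanish when $|s|$ is large. We use the operators and gauges of \cite{KR}.

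\subsection{Two-dimensional waveguides}
Here $\omega=(-1,1)$ and $\Phi(s,t)=\gamma(s)+t\nu(s)$, where $(\gamma',\nu)$ is a direct orthonormal frame and $\gamma''=\kappa\nu$. The Jacobian is $h=1-t\kappa$, and the gauge is $\cA_1=-\int_0^t\cB_{12}(s,y)\dx y$, $\cA_2=0$. We set
\[
p=b\cA_1,\qquad \ell(s,\tau)=-\B(\gamma(s))\,\tau .
\]
The objects $a$, $\theta$, $\dr_\alpha$, $\Bp$ and $R_\omega$, introduced below for $d=3$, are all taken to be zero when $d=2$.

\subsection{Three-dimensional waveguides}
Here $\omega\subset\R^2$ is a bounded simply connected domain, with no assumption on its boundary. Let $(\gamma',e_2,e_3)$ be obtained by rotating a direct relatively parallel frame through a smooth angle $\theta(s)$, with $\theta'$ compactly supported. Then $\Phi(s,t)=\gamma+t_2e_2+t_3e_3$ has Jacobian $h=1-\gamma''\cdot(t_2e_2+t_3e_3)$. With $\Bp(s)=\cB_{23}(s,0)=\B(\gamma(s))\cdot\gamma'(s)$, the gauge is
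\begin{gather*}
\cA_1=-\tfrac12t_2t_3\Bp'-\int_0^{t_2}\cB_{12}(s,y,t_3)\dx y-\int_0^{t_3}\cB_{13}(s,0,y)\dx y,\\
\cA_2=-\tfrac12t_3\Bp,\qquad \cA_3=-\tfrac12t_2\Bp+\int_0^{t_2}\cB_{23}(s,y,t_3)\dx y .
\end{gather*}
We set $\dr_\alpha=\tau_3\dr_{\tau_2}-\tau_2\dr_{\tau_3}$ and
\[
a=b(\cA_2,\cA_3),\qquad p=b\cA_1+b\theta'(t_3\cA_2-t_2\cA_3),\qquad
\ell(s,\tau)=-\cB_{12}(s,0)\tau_2-\cB_{13}(s,0)\tau_3 .
\]

In both dimensions, $h$, $a$ and $p$ are henceforth evaluated at $t=\eps\tau$. The operator to be studied is \eqref{Laplace} written in these coordinates \cite[Sections 2.2 and 2.3]{KR}:
\begin{equation}\label{L}
\cL_{\eps,b}=(\eps^{-1}D_\tau+a)^2+X_\eps^2-\frac{\kappa^2}{4h^2},\qquad
X_\eps=h^{-1/2}(D_s+\theta'D_\alpha+p)h^{-1/2}.
\end{equation}
It acts in $L^2(\Omega)$ and has form domain $H^1_0(\Omega)$.

\subsection{Limiting models}
Let $0<\la_1<\la_2$ be the first two eigenvalues of the Dirichlet Laplacian $-\Delta_\omega$, and $J_1$ its positive normalized ground state. The operator $D_\alpha$ is symmetric on $H^1_0(\omega)$ and $J_1$ is real, so $\langle D_\alpha J_1,J_1\rangle_\omega=0$. Hence there is a unique $R_\omega\in H^1_0(\omega)$ with
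\begin{equation}\label{R}
(-\Delta_\omega-\la_1)R_\omega=D_\alpha J_1,\qquad \langle R_\omega,J_1\rangle_\omega=0 .
\end{equation}
The constant $c_\omega=\frac14\|\tau J_1\|_\omega^2-\langle D_\alpha R_\omega,J_1\rangle_\omega$ is real, by \eqref{R}.

\begin{definition}\label{def}
For $\beta\in[0,1]$, let $X=D_s+\theta'D_\alpha+\beta\ell$, and let $\cT_\beta$ be the operator in $L^2(\R)$ with quadratic form
\[
\|X(fJ_1)\|^2+\int_\R\Big(\beta^2c_\omega\Bp^2-\frac{\kappa^2}{4}\Big)|f|^2\dx s,\qquad f\in H^1(\R).
\]
We put $\cL^\eff_{\eps,\beta}=-\eps^{-2}\Delta_\omega+\cT_\beta$.
\end{definition}

Let $m(s)=\langle\ell J_1,J_1\rangle_\omega$. Splitting $X(fJ_1)$ into its components parallel and orthogonal to $J_1$ gives
\begin{equation}\label{T}
\cT_\beta=(D_s+\beta m)^2+\|\dr_\alpha J_1\|_\omega^2\,\theta'^2+\beta^2\big(\|(\ell-m)J_1\|_\omega^2+c_\omega\Bp^2\big)-\frac{\kappa^2}{4}.
\end{equation}
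For $d=2$ this reads
\begin{equation}\label{T2}
\cT_\beta=D_s^2+\beta^2\|\tau J_1\|^2_\omega\,\B(\gamma)^2-\frac{\kappa^2}{4},\qquad
\|\tau J_1\|^2_\omega=\int_{-1}^1\tau^2\cos^2\frac{\pi\tau}{2}\dx\tau=\frac13-\frac{2}{\pi^2}.
\end{equation}
The effective operators of \cite{KR} are $\cL^\eff_{\eps,0}$ for $\delta<1$ and $\cL^\eff_{\eps,1}$ for $\delta=1$.\footnote{Numbering and comments refer to the preprint of March 2013; later versions may already contain the corrections noted here. The preprint prints $\frac13+\frac2{\pi^2}$ in \eqref{T2}, although its proof uses $\|\tau J_1\|_\omega^2$. Its frame expression for $\cB_{13}(s,0)$, which equals $-\B\cdot e_2$, also has a sign misprint.} We abbreviate
\[
\cG_{\eps,b}=(\cL_{\eps,b}-\eps^{-2}\la_1+K)^{-1},\qquad
\cG^\eff_{\eps,\beta}=(\cL^\eff_{\eps,\beta}-\eps^{-2}\la_1+K)^{-1}.
\]

\begin{theorem}[Cases $d=2,3$]\label{thm}
There are $K,\eps_0,C>0$ such that, for all $\eps\in(0,\eps_0)$ and $b\in(0,\eps^{-1}]$,
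\begin{equation}\label{result}
\|\cG_{\eps,b}-\cG^\eff_{\eps,\eps b}\|\leq C\eps
\qquad\mbox{and}\qquad
\|\cG_{\eps,b}-\cG^\eff_{\eps,0}\|\leq C(\eps+\eps b).
\end{equation}
\end{theorem}

Take $b=\eps^{-\delta}$. The first bound is the estimate of \cite{KR} for $\delta=1$. The second gives their rate $\eps^{1-\delta}$ for $0\leq\delta<1$, and the rate $\eps$ for $\delta<0$. The constants do not depend on $\delta$.

\subsection{Weak magnetic fields}
In \cite{KR} the rate $\eps^{1-\delta}$ is stated for $\delta<0$ as well, although the argument there only leads to $\max(\eps,\eps^{1-\delta})$. The next two propositions settle this range.

\begin{proposition}[Case $d=2$]\label{planar}
In the setting of Theorem~\ref{thm},
$\|\cG_{\eps,b}-\cG^\eff_{\eps,0}\|\leq C\big(\eps^2+(\eps b)^2\big)$.
In particular, the rate $\eps^{1-\delta}$ holds for $-1\leq\delta<1$.
\end{proposition}

\begin{proposition}\label{sharp}
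There are waveguides with $\B=0$ such that, for any $K$ for which the resolvents exist, some $c>0$ and all small $\eps$,
\[
\|\cG_{\eps,b}-\cG^\eff_{\eps,0}\|\geq c\,\eps^2\quad(d=2),\qquad
\|\cG_{\eps,b}-\cG^\eff_{\eps,0}\|\geq c\,\eps\quad(d=3).
\]
In particular, the rate $\eps^{1-\delta}$ fails for $\delta<-1$ if $d=2$, and for $\delta<0$ if $d=3$.
\end{proposition}

Thus we obtain the estimate stated in \cite{KR} for exactly those $\delta$ for which it is true in general.

\section{Proofs in two and three dimensions}\label{proofs}

\subsection{Preliminaries}
Put $\beta=\eps b\leq1$, and fix $\eps_0\leq1$ so small that $h\geq\frac12$. All constants are uniform in $\eps<\eps_0$, in $\beta$ and in $(s,\tau)\in\Omega$. Taylor's formula at $t=0$ gives
\begin{equation}\label{Taylor}
a=\tfrac12\beta\Bp\,(-\tau_3,\tau_2)+\eps r,\qquad p=\beta\ell+O(\eps\beta),\qquad |h-1|+|\nabla_{s,\tau}h|=O(\eps),
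\end{equation}
where $r$ is a real, uniformly bounded vector field ($r=0$ if $d=2$). Thus $X_\eps$ differs from $h^{-1}(D_s+\theta'D_\alpha+p)$ by a function of size $O(\eps)$. Consequently, for $\psi\in H^1_0(\Omega)$,
\begin{equation}\label{X}
\|(X_\eps-X)\psi\|\leq C\eps\|\psi\|_{H^1},\qquad
\|D_s\psi\|\leq C\big(\|X_\eps\psi\|+\|\nabla_\tau\psi\|+\|\psi\|\big).
\end{equation}

By \eqref{T}, $\cT_\beta-D_s^2$ is a first order operator with uniformly bounded coefficients. We may therefore fix $K\geq1+\sup\big(|a|^2+\frac{\kappa^2}{4h^2}\big)$, independent of $\eps$ and $\beta$, such that
\begin{equation}\label{H2}
\cT_\beta+K\geq1,\qquad \|f\|_{H^2}\leq C\|(\cT_\beta+K)f\|\quad\mbox{for } f\in H^2(\R).
\end{equation}
Let $Q$ be the form of $\cL_{\eps,b}-\eps^{-2}\la_1+K$, and set
\[
q(\phi,\psi)=\langle\nabla_\tau\phi,\nabla_\tau\psi\rangle-\la_1\langle\phi,\psi\rangle,\qquad
\psi^\perp=\psi-\langle\psi,J_1\rangle_\omega J_1 .
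\]
We write $Q(\psi)=Q(\psi,\psi)$, and likewise for $q$. Note that $q(gJ_1,\cdot)=0$ for every $g\in H^1(\R)$.

We shall use the diamagnetic inequality $|\nabla|\varphi||\leq|(D+A)\varphi|$, valid almost everywhere for real bounded $A$ and $\varphi\in H^1_0(\omega)$ \cite[Theorem 7.21]{LL}. It implies
\begin{equation}\label{dia}
\|(D_\tau+A)\varphi\|_\omega^2\geq\la_1\|\varphi\|^2_\omega .
\end{equation}

\subsection{Proof of Theorem \ref{thm}}

\paragraph{Coercivity}
The following inequality shows in particular that $\cG_{\eps,b}$ exists.

\begin{lemma}\label{coercive}
For all $\psi\in H^1_0(\Omega)$, we have $\|\psi\|_{H^1}+\eps^{-1}\|\nabla_\tau\psi^\perp\|\leq C\sqrt{Q(\psi)}$.
\end{lemma}

\begin{proof}
The parallelogram law gives
\[
\|(\eps^{-1}D_\tau+a)\psi\|^2+\|a\psi\|^2=\tfrac12\|\eps^{-1}D_\tau\psi\|^2+\tfrac12\|(\eps^{-1}D_\tau+2a)\psi\|^2 .
\]
By \eqref{dia} on each cross section, the last term is at least $\frac12\eps^{-2}\la_1\|\psi\|^2$. With our choice of $K$, it follows that
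\[
Q(\psi)\geq\tfrac12\eps^{-2}q(\psi)+\|X_\eps\psi\|^2+\|\psi\|^2 .
\]
Now $q(\psi)=q(\psi^\perp)\geq(1-\la_1/\la_2)\|\nabla_\tau\psi^\perp\|^2$ and $\|\nabla_\tau\psi\|^2=q(\psi)+\la_1\|\psi\|^2$. The remaining derivative $D_s\psi$ is bounded by \eqref{X}.
\end{proof}

\paragraph{An approximate solution}
Given $F\in L^2(\Omega)$, define
\begin{equation}\label{u}
f=(\cT_\beta+K)^{-1}\langle F,J_1\rangle_\omega,\qquad v=\beta\Bp fR_\omega,\qquad u=fJ_1+\eps v .
\end{equation}
Then $u,v\in H^1_0(\Omega)$, and \eqref{H2} gives $\|f\|_{H^2}+\|v\|_{H^1}\leq C\|F\|$.

\begin{lemma}\label{residual}
For all $\psi\in H^1_0(\Omega)$,
\[
|Q(u,\psi)-\langle F,\psi\rangle|\leq C\eps\|F\|\big(\|\psi\|_{H^1}+\eps^{-1}\|\nabla_\tau\psi^\perp\|\big).
\]
\end{lemma}

\begin{proof}
Expand the square in \eqref{L}, using \eqref{Taylor} and \eqref{X}. The field $(-\tau_3,\tau_2)$ is divergence free and $(-\tau_3,\tau_2)\cdot D_\tau=-D_\alpha$, so for $\phi,\psi\in H^1_0(\Omega)$,
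\[
Q(\phi,\psi)=\eps^{-2}q(\phi,\psi)-\eps^{-1}\beta\langle\Bp D_\alpha\phi,\psi\rangle+n(\phi,\psi)+O(\eps)\|\phi\|_{H^1}\|\psi\|_{H^1}.
\]
Here
\[
n(\phi,\psi)=\langle X\phi,X\psi\rangle+\big\langle\big(\tfrac14\beta^2\Bp^2|\tau|^2-\tfrac14\kappa^2+K\big)\phi,\psi\big\rangle+\langle D_\tau\phi,r\psi\rangle+\langle r\phi,D_\tau\psi\rangle
\]
is uniformly bounded on $H^1_0(\Omega)$. Take $\phi=u$. The term of order $\eps^{-2}$ is $q(fJ_1,\psi)=0$. The term of order $\eps^{-1}$ is $q(v,\psi)-\beta\langle\Bp fD_\alpha J_1,\psi\rangle$, which vanishes by \eqref{R}. Therefore
\begin{equation}\label{Lambda}
Q(u,\psi)-\langle F,\psi\rangle=\Lambda(\psi)+O(\eps)\|F\|\|\psi\|_{H^1},
\end{equation}
where
\[
\Lambda(\psi)=n(fJ_1,\psi)-\beta^2\langle\Bp^2fD_\alpha R_\omega,\psi\rangle-\langle F,\psi\rangle .
\]

Suppose first that $\psi=gJ_1$ with $g\in H^1(\R)$. The two terms containing $r$ cancel, because $J_1$ is real. By Definition~\ref{def} and \eqref{u}, what remains is
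\[
\Lambda(gJ_1)=\langle(\cT_\beta+K)f,g\rangle-\langle F,gJ_1\rangle=0 .
\]
Hence $\Lambda(\psi)=\Lambda(\psi^\perp)$ for every $\psi\in H^1_0(\Omega)$.

Next, the only term of $\Lambda(\psi^\perp)$ in which $\psi^\perp$ is differentiated in $s$ is
\[
\langle X(fJ_1),D_s\psi^\perp\rangle=\big\langle D_s\big[(D_sf)J_1+\theta'fD_\alpha J_1+\beta\ell fJ_1\big],\psi^\perp\big\rangle .
\]
It is bounded by $C\|f\|_{H^2}\|\psi^\perp\|$. All other terms are bounded by $C\|F\|(\|\psi^\perp\|+\|\nabla_\tau\psi^\perp\|)$. Since $\la_1\|\psi^\perp\|^2\leq\|\nabla_\tau\psi^\perp\|^2$, we get $|\Lambda(\psi)|\leq C\|F\|\|\nabla_\tau\psi^\perp\|$. With \eqref{Lambda}, this proves the lemma.
\end{proof}

\paragraph{Conclusion}
Choose $\psi=u-\cG_{\eps,b}F$. The two lemmas give
\[
Q(\psi)=Q(u,\psi)-\langle F,\psi\rangle\leq C\eps\|F\|\sqrt{Q(\psi)} .
\]
Using Lemma~\ref{coercive} again, and $\|u-fJ_1\|_{H^1}\leq C\eps\|F\|$, we obtain
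\begin{equation}\label{energy}
Q(u-\cG_{\eps,b}F)\leq C\eps^2\|F\|^2,\qquad \|\cG_{\eps,b}F-fJ_1\|_{H^1}\leq C\eps\|F\| .
\end{equation}
On the other hand, separation of variables and $\cT_\beta+K\geq1$ give
\begin{equation}\label{separation}
\|\cG^\eff_{\eps,\beta}F-fJ_1\|=\|\cG^\eff_{\eps,\beta}F^\perp\|\leq\frac{\eps^2}{\la_2-\la_1}\|F\| .
\end{equation}
The first bound in \eqref{result} follows. By \eqref{T}, $\cT_\beta-\cT_0$ is $O(\beta)$ from $H^2(\R)$ to $L^2(\R)$, so \eqref{H2} and the resolvent identity give $\|(\cT_\beta+K)^{-1}-(\cT_0+K)^{-1}\|\leq C\beta$. Together with \eqref{energy}, and \eqref{separation} for $\beta=0$, this proves the second bound. \qed

\begin{remark}
Estimate \eqref{energy} holds in $H^1(\Omega)$, which is more than the theorem asks. Note also that the factor $\eps^{-1}$ in Lemma~\ref{coercive} can multiply only the orthogonal component. The bound $\eps^{-1}\|\nabla_\tau\psi\|\leq C\sqrt{Q(\psi)}$, a version of which is used in \cite[Section 4.2]{KR}, fails for $\psi=gJ_1$.
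\end{remark}

\section{Proofs for weak magnetic fields}\label{weak}

\subsection{Proof of Proposition \ref{planar}}
For $d=2$ we have $u=fJ_1$ in \eqref{u}, and $\langle u,F\rangle=\langle(\cT_\beta+K)f,f\rangle$ is real. Expanding $Q(u-\cG_{\eps,b}F)$ gives
\begin{equation}\label{square}
\langle\cG_{\eps,b}F-u,F\rangle=Q(u-\cG_{\eps,b}F)+\langle(\cT_\beta+K)f,f\rangle-Q(u).
\end{equation}
The first term on the right is $O(\eps^2)\|F\|^2$ by \eqref{energy}. Since $a=0$ and $q(u)=0$,
\[
Q(u)=\int_\Omega\Big(\big|h^{-1}(D_s+p)f+\tfrac12(D_sh^{-1})f\big|^2+\Big(K-\frac{\kappa^2}{4h^2}\Big)|f|^2\Big)J_1^2\dx s\dx\tau .
\]
Insert $h=1-\eps\kappa\tau$ and $p=-\beta\B(\gamma)\tau+O(\eps\beta)$. The terms of first order in $(\eps,\beta)$ are linear in $\tau$, and $\int_\omega\tau J_1^2\dx\tau=0$. Thus
\[
Q(u)=\langle(\cT_0+K)f,f\rangle+O(\eps^2+\beta^2)\|f\|_{H^1}^2 .
\]
By \eqref{T2}, $\|\cT_\beta-\cT_0\|\leq C\beta^2$, so \eqref{square} is $O(\eps^2+\beta^2)\|F\|^2$. The operator $F\mapsto\cG_{\eps,b}F-u$ is bounded and self-adjoint, hence its norm is $O(\eps^2+\beta^2)$. Finally, \eqref{separation} and $\|\cG^\eff_{\eps,\beta}-\cG^\eff_{\eps,0}\|\leq C\beta^2$ give the claim. \qed

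\subsection{Proof of Proposition \ref{sharp}}
Take $\B=0$, $\theta=0$, and a plane curve that is an arc of the unit circle for $s$ in an open interval $I$. Choose the frame so that $h=1-\eps\tau_2$ for $s\in I$, where $\tau_2$ means $\tau$ if $d=2$. If $d=3$, let $\omega$ be the unit disc centred at $(\frac12,0)$.

Fix a real $g\in C_0^\infty(I)$ with $\mu=\|g'\|^2-\frac14\|g\|^2\neq0$, and put
\[
w=-g''-\tfrac14g,\qquad F_1=(h^{-2}w+Kg)J_1,\qquad F_0=(w+Kg)J_1 .
\]
The norms of $F_0$ and $F_1$ stay bounded as $\eps\to0$. By \eqref{L} and \eqref{T}, $\cG_{\eps,b}F_1=gJ_1=\cG^\eff_{\eps,0}F_0$. Therefore
\begin{align*}
\langle(\cG^\eff_{\eps,0}-\cG_{\eps,b})F_1,F_0\rangle
&=\langle F_1,gJ_1\rangle-\langle gJ_1,F_0\rangle
=\mu\int_\omega(h^{-2}-1)J_1^2\dx\tau\\
&=\mu\int_\omega(2\eps\tau_2+3\eps^2\tau_2^2)J_1^2\dx\tau+O(\eps^3).
\end{align*}
This equals $3\mu\|\tau J_1\|_\omega^2\,\eps^2+O(\eps^3)$ if $d=2$, and $\mu\eps+O(\eps^2)$ if $d=3$. The lower bounds follow. \qed

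\begin{thebibliography}{99}
\bibitem{BOV} R.~Bedoya, C.~R.~de Oliveira and A.~A.~Verri, \emph{Complex $\Gamma$-convergence and magnetic Dirichlet Laplacian in bounded thin tubes}, J. Spectr. Theory \textbf{4} (2014); arXiv:1305.4902.

\bibitem{BMT} G.~Bouchitt\'e, M.~L.~Mascarenhas and L.~Trabucho, \emph{On the curvature and torsion effects in one dimensional waveguides}, ESAIM Control Optim. Calc. Var. \textbf{13} (2007), 793--808.

\bibitem{CKS} S.~Cooper, I.~Kamotski and V.~P.~Smyshlyaev, \emph{Quantitative multiscale operator-type approximations for asymptotically degenerating spectral problems}, arXiv:2307.13151.

\bibitem{DE} P.~Duclos and P.~Exner, \emph{Curvature-induced bound states in quantum waveguides in two and three dimensions}, Rev. Math. Phys. \textbf{7} (1995), 73--102.

\bibitem{FS} L.~Friedlander and M.~Solomyak, \emph{On the spectrum of the Dirichlet Laplacian in a narrow strip}, Israel J. Math. \textbf{170} (2009), 337--354.

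\bibitem{HLT} S.~Haag, J.~Lampart and S.~Teufel, \emph{Quantum waveguides with magnetic fields}, Rev. Math. Phys. \textbf{31} (2019); arXiv:1710.01518.

\bibitem{KR} D.~Krej\v{c}i\v{r}\'{\i}k and N.~Raymond, \emph{Magnetic effects in curved quantum waveguides}, arXiv:1303.6844 (March 2013); Ann. Henri Poincar\'e \textbf{15} (2014), 1993--2024.

\bibitem{KRRS} D.~Krej\v{c}i\v{r}\'{\i}k, N.~Raymond, J.~Royer and P.~Siegl, \emph{Reduction of dimension as a consequence of norm-resolvent convergence and applications}, Mathematika \textbf{64} (2018); arXiv:1701.08819.

\bibitem{KRT} D.~Krej\v{c}i\v{r}\'{\i}k, N.~Raymond and M.~Tu\v{s}ek, \emph{The magnetic Laplacian in shrinking tubular neighbourhoods of hypersurfaces}, J. Geom. Anal. \textbf{25} (2015); arXiv:1303.4753.

\bibitem{KS} D.~Krej\v{c}i\v{r}\'{\i}k and H.~\v{S}ediv\'akov\'a, \emph{The effective Hamiltonian in curved quantum waveguides under mild regularity assumptions}, Rev. Math. Phys. \textbf{24} (2012); arXiv:1203.1189.

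\bibitem{LL} E.~H.~Lieb and M.~Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, 2001.

\bibitem{ZP} V.~V.~Zhikov and S.~E.~Pastukhova, \emph{Operator estimates in homogenization theory}, Russian Math. Surveys \textbf{71} (2016), 417--511.
\end{thebibliography}
\end{document}
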